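# The growth rate of Eeta wins in the weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_n$ be the number of permutations in $S_n$ that are second-player wins in the Ungar game on the weak order. Defant, Kravitz and Williams proved that $E_n=O(0.95586^n\,n!)$. They asked for a better upper bound, for a nontrivial lower bound, and whether $E_n$ grows like $c^n n!$ or like $(n!)^c$. We answer all three questions. We prove that $\lambda=\lim (E_n/n!)^{1/n}$ exists and that
$$0.6165<\frac1{4\ln(3/2)}\le\lambda<0.93 .$$

## 1. Introduction

An *Ungar move* reverses some disjoint consecutive decreasing subsequences of a permutation. These moves come from Ungar's solution of the slopes problem [8], and Defant and Li [3] extended them to lattices. In the *Ungar game* of Defant, Kravitz and Williams [2], two players alternately make nontrivial Ungar moves, and a player who cannot move loses. A starting position is an *Eeta win* if the second player has a winning strategy. Let $E_n$ be the number of Eeta wins in $S_n$.

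**Previous results.** The first main theorem of [2] is
$$E_n=O(0.95586^n\,n!).$$
Its proof shows by strategy stealing that Eeta wins avoid the consecutive patterns
$$B_m=1\,(m-1)(m-2)\cdots 2\,m\qquad(m\ge4).$$
It then uses the known growth rate of permutations avoiding $B_4=1324$ consecutively (see [4]). Section 6.1 of [2] asks for an improved upper bound or a nontrivial lower bound. It also asks whether $E_n$ grows "more like $c^n n!$ or more like $(n!)^c$".

The later work concerns other lattices. Choi and Gan [1] solved the game on the Young–Fibonacci lattice and on order ideals of shifted staircases. Paltrowitz [7] solved it on the lattice of order ideals of any graded poset, which covers all intervals of Young's lattice. Hashimoto [6] proved PSPACE-completeness for order ideals of general posets. To my knowledge, the bound above has remained the best one for the weak order, and the questions about it have remained open.

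**Main Theorem.**

**(a)** For every $n\ge1$,
$$E_n\ \ge\ \frac{n!}{\big(4\ln\frac32\big)^n}\ >\ 0.6165^n\,n!.$$

**(b)** The limit $\lambda=\lim_{n\to\infty}(E_n/n!)^{1/n}$ exists, and $E_n\le 30(n+3)^4\lambda^{n+5}\,n!$ for every $n\ge1$.

**(c)** We have $\lambda<0.93$ and $E_n=O(0.93^n\,n!)$.

Thus $E_n=(\lambda+o(1))^n\,n!$ for a constant $0<\lambda<1$. We do not determine $\lambda$ exactly.

Part (a) follows from a weighted covering argument and an explicit martingale (Section 3). Part (b) uses a five-letter "wall" that splits the game into independent games, even when the values on its two sides are interleaved (Section 4). Part (c) uses a new infinite family of forbidden patterns (Sections 5 and 6). It goes beyond the improvement proposed in [2], which was to count permutations avoiding all the $B_m$. The final remark shows that this alone cannot give a constant below $0.934$.

## 2. Preliminaries

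A *word* is a finite sequence of distinct real numbers, called its letters. A *factor* is a consecutive subword. The *pattern* of a word is the permutation with the same relative order. A word *contains* a permutation $\pi$ if some factor has pattern $\pi$, and *avoids* $\pi$ otherwise. All containment in this paper is consecutive.

Let $w=w_1\cdots w_n$. A position $i\in\{1,\dots,n-1\}$ is a *descent* if $w_i>w_{i+1}$ and an *ascent* otherwise. These positions form the sets $\operatorname{Des}(w)$ and $\operatorname{Asc}(w)$.

Given a set $T$ of positions, join $w_i$ to $w_{i+1}$ for each $i\in T$. This divides $w$ into *blocks*. Let $w^T$ be obtained by reversing every block. Then $(w^T)^T=w$, and $T\subseteq\operatorname{Des}(w)$ if and only if $T\subseteq\operatorname{Asc}(w^T)$. The results of Ungar moves from $w$, including the trivial move, form the set
$$\operatorname{Ung}(w)=\{w^T:T\subseteq\operatorname{Des}(w)\}.$$

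Every nontrivial move lowers the number of inversions. The set $\mathbf E$ of words that are Eeta wins is therefore determined by the rule
$$w\in\mathbf E\iff(\operatorname{Ung}(w)\setminus\{w\})\cap\mathbf E=\emptyset. \tag{1}$$
In particular, as observed in [2],
$$\operatorname{Ung}(w)\cap\mathbf E\ne\emptyset\quad\text{for every word }w. \tag{2}$$

Membership in $\mathbf E$ depends only on the pattern. It is also preserved by the *mirror* operation, which reverses both the order of the positions and the order of the values. The mirror of $\pi\in S_k$ is $\pi^*$, where $\pi^*(i)=k+1-\pi(k+1-i)$.

The next lemma is a general form of the strategy-stealing argument in [2].

**Lemma 1.** Let $w\in\mathbf E$, let $\emptyset\ne T\subseteq\operatorname{Des}(w)$, and put $v=w^T$. There is $T'\subseteq\operatorname{Des}(v)$ such that $v^{T'}\in\mathbf E$ and some position of $T'$ is adjacent to a position of $T$.

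*Proof.* By (2), choose $T'\subseteq\operatorname{Des}(v)$ with $v^{T'}\in\mathbf E$. It is disjoint from $T$, because $T\subseteq\operatorname{Asc}(v)$. If no position of $T'$ is adjacent to one of $T$, then the nontrivial blocks of $T$ and $T'$ are disjoint. Hence $T'\subseteq\operatorname{Des}(w)$ and $v^{T'}=w^{T\cup T'}\in\operatorname{Ung}(w)\setminus\{w\}$. This contradicts (1). ∎

**Lemma 2** ([2]). Every Eeta win avoids $B_m$ for all $m\ge4$.

*Proof.* Given an occurrence of $B_m$, let $T$ reverse its middle $m-2$ letters. The factor becomes increasing, so no position adjacent to a position of $T$ is a descent of the new word. Now apply Lemma 1. ∎

## 3. The lower bound

A permutation $y\in S_n$ belongs to $\operatorname{Ung}(x)$ for exactly $2^{|\operatorname{Asc}(y)|}$ permutations $x$. So (2) already gives $E_n\ge n!/2^{n-1}$. We improve the constant by weighting the permutations $x$.

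### 3.1 A weighted covering inequality

A word is *layered* if it is a concatenation of decreasing words, its *layers*, such that every letter of a layer is smaller than every letter of the next. Every factor of a layered word is layered.

Cut a word $x$ greedily into *pieces* by repeatedly removing the longest layered prefix. Let $g(x)$ be the number of pieces. If $x$ is a concatenation of $r$ layered words, then $g(x)\le r$. Indeed, by induction on $j$, the first $j$ greedy steps remove at least the first $j$ of those words.

**Lemma 3.** $\displaystyle E_n\ge 2^{-n}\sum_{x\in S_n}2^{g(x)}$.

*Proof.* Suppose $y\in S_n$ has $r$ maximal increasing runs, and hence $n-r$ ascents. The permutations $x$ with $y\in\operatorname{Ung}(x)$ are the $2^{n-r}$ permutations $y^T$ with $T\subseteq\operatorname{Asc}(y)$. Reversing blocks inside an increasing run produces a layered word, so each such $x$ has $g(x)\le r$. Therefore
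$$\sum_{x:\ y\in\operatorname{Ung}(x)}2^{g(x)}\le 2^{n-r}2^r=2^n.$$
Sum this over all Eeta wins $y\in S_n$. By (2), every $x\in S_n$ appears at least once. ∎

### 3.2 The average of $2^{g}$

Put $\kappa=2\ln(3/2)$.

**Lemma 4.** $\displaystyle \frac1{n!}\sum_{x\in S_n}2^{g(x)}\ge\kappa^{-n}$ for all $n\ge1$.

*Proof.* Let $X_1,X_2,\dots$ be independent random variables with density $2/(\kappa r)$ on $1<r<3/2$. The pattern of $X_1\cdots X_n$ is uniform on $S_n$. Write $g_n=g(X_1\cdots X_n)$.

Define the *state* $(m,t,b)$ at time $n$ from the last piece of $X_1\cdots X_n$. The numbers $t$ and $b$ are the first and last letters of its last layer. The number $m$ is the largest letter in its earlier layers, with $m=1$ if there are none. Thus $1\le m<b\le t<3/2$.

Apart from ties, which have probability zero, the next letter $r$ has one of three effects.

1. If $m<r<b$, it extends the last layer. The new state is $(m,t,r)$.
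2. If $r>t$, it starts a new layer of the same piece. The new state is $(t,r,r)$.
3. If $r<m$ or $b<r<t$, it starts a new piece. The new state is $(1,r,r)$, and $g$ increases by $1$.

Define
$$V(m,t,b)=4b-C\,\frac{b^2}{m^2},\qquad\text{where } C=4m-4+\frac3t .$$
Note that $V(1,r,r)=r$. The three cases give the integrals
$$\begin{aligned}
\int_m^b V(m,t,r)\,\frac{2\,dr}{r}&=8(b-m)-C\frac{b^2}{m^2}+C,\\
\int_t^{3/2}V(t,r,r)\,\frac{2\,dr}{r}&=\int_t^{3/2}\Big(8-\frac{6}{t^2}-\frac{8(t-1)r}{t^2}\Big)dr=8-4t-\frac3t,\\
\int_{(1,m)\cup(b,t)}2V(1,r,r)\,\frac{2\,dr}{r}&=4(m-1)+4(t-b).
\end{aligned}$$
The right sides add up to $4b-Cb^2/m^2=V(m,t,b)$.

Let $V_n$ be the value of $V$ on the state at time $n$. We have shown that
$$\mathbb E\big[2^{g_{n+1}}V_{n+1}\mid X_1,\dots,X_n\big]=\kappa^{-1}\,2^{g_n}V_n .$$
Since $\mathbb E[2^{g_1}V_1]=2\,\mathbb E[X_1]=2/\kappa$, it follows that $\mathbb E[2^{g_n}V_n]=2\kappa^{-n}$.

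Finally, $V\le2$ on every state. Indeed, $t<3/2$ gives $V\le 4b-(4m-2)b^2/m^2$. This expression equals $2$ at $b=m$, and for $b\ge m$ its derivative in $b$ is at most $4/m-4\le0$. Hence $\mathbb E[2^{g_n}]\ge\kappa^{-n}$. ∎

Lemmas 3 and 4 give $E_n\ge(2\kappa)^{-n}n!$. Since $1/(2\kappa)=0.61657\ldots$, this proves part (a).

## 4. Existence of the growth constant

**Lemma 5 (walls).** Let $w=u_0s_1u_1\cdots s_ku_k$ be a word in which every $u_i$ is nonempty. Suppose that for $1\le i\le k$:

- $s_i$ has pattern $41352$;
- the first letter of $s_i$ is larger than every letter of $u_{i-1}$;
- the last letter of $s_i$ is smaller than every letter of $u_i$.

Then $w\in\mathbf E$ if and only if $u_0,\dots,u_k\in\mathbf E$.

*Proof.* We use induction on the number of inversions of $w$. Every boundary between the displayed factors is an ascent. An Ungar move on $w$ therefore consists of independent Ungar moves on these factors.

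The nontrivial moves on $41352$ give $14352$, $41325$ and $14325$. The first two contain $B_4$, and the third is $B_5$. By Lemma 2, a move that changes some $s_i$ never produces an Eeta win.

Every other nontrivial move produces a word $w'=u_0's_1u_1'\cdots s_ku_k'$ with $u_i'\in\operatorname{Ung}(u_i)$. This word again satisfies the hypotheses. By induction, $w'\in\mathbf E$ if and only if all the $u_i'$ lie in $\mathbf E$.

Suppose that all the $u_i$ lie in $\mathbf E$. Each such $w'$ has some $u_i'\ne u_i$, and then $u_i'\notin\mathbf E$ by (1). So no nontrivial move from $w$ reaches $\mathbf E$, and $w\in\mathbf E$.

Suppose instead that some $u_i\notin\mathbf E$. By (2), choose $u_j'\in\operatorname{Ung}(u_j)\cap\mathbf E$ for every $j$. This is a nontrivial move from $w$ to an Eeta win, so $w\notin\mathbf E$. ∎

The lemma places no condition on how the values of different $u_i$ interleave. This is what makes it useful on the scale of $n!$. Hashimoto [6] uses moves that lose at once in a related way, to discard parts of a poset.

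*Proof of part (b).* Put $f_n=E_n/n!>0$ and $L=\liminf f_n^{1/n}$. Fix $m\ge1$, and put $\varepsilon=1/(m+3)$ and $J=(\varepsilon,1-\varepsilon)$.

Write $n=k(m+5)+r$ with $1\le r\le m+5$. Take a word of $n$ independent uniform letters from $(0,1)$. Split it as $u_0s_1u_1\cdots s_ku_k$, where $|u_0|=r$, and $|s_i|=5$ and $|u_i|=m$ for $i\ge1$. Consider the following independent events, one for each factor.

- The factor $u_i$ has all its letters in $J$ and is an Eeta win. This has probability $(1-2\varepsilon)^{|u_i|}f_{|u_i|}$.
- The factor $s_i=x_1x_2x_3x_4x_5$ satisfies $x_2<x_5<\varepsilon<x_3<1-\varepsilon<x_1<x_4$. This has probability $(1-2\varepsilon)\varepsilon^4/4$.

If all these events occur, the word is an Eeta win by Lemma 5. We have $(1-2\varepsilon)^{m+1}=(1+\frac2{m+1})^{-(m+1)}\ge e^{-2}$ and $4e^2<30$. Therefore
$$f_n\ge(1-2\varepsilon)^rf_r\left(\frac{f_m}{30(m+3)^4}\right)^{k}.$$
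Take $n$th roots and let $n\to\infty$ with $m$ fixed. This gives
$$f_m\le 30(m+3)^4L^{m+5}\qquad\text{for every }m\ge1.$$
Hence $\limsup f_m^{1/m}\le L$. So the limit $\lambda=L$ exists, and the stated inequality holds. ∎

## 5. New forbidden patterns

In the following configurations, the first player can force the second to create one of the patterns $B_m$.

**Lemma 6.** Suppose $w$ has a factor $p\,R\,z\,y\,D\,d$, where $p,z,y,d$ are letters and $R,D$ are nonempty decreasing words. Let $t$ be the first letter of $R$ and $x$ the last letter of $D$. Assume that
$$p<t,\qquad x<y<z,\qquad d>\max D,$$
and that one of the following holds:

1. $t<x$;
2. $|R|\ge2$, $y<t<z$, and all letters of $R$ other than $t$ are smaller than $x$.

Then $w\notin\mathbf E$.

*Proof.* Suppose $w\in\mathbf E$. Let $T$ reverse the two blocks $zy$ and $D$. The word $v=w^T$ has the factor
$$p\,R\,y\,z\,\overleftarrow D\,d,$$
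where $\overleftarrow D$ is increasing and begins with $x$.

In both cases the last letter of $R$ is smaller than $x$, and hence smaller than $y$. So the only descents of this factor are those inside $R$ and the one between $z$ and $x$. Only the latter is adjacent to a position of $T$. By Lemma 1, there is a set $T'\subseteq\operatorname{Des}(v)$ containing this descent such that $v^{T'}\in\mathbf E$.

In $v$, each of $R$, $y$ and $zx$ is a maximal decreasing run. Hence $v^{T'}$ has a factor $R'\,y\,x\,z$ with $R'\in\operatorname{Ung}(R)$. Let $a$ be the last letter of $R'$.

If $a<x$, then $a\,y\,x\,z$ has pattern $B_4$. Otherwise we are in case 2 and $a=t$. The letter $a'$ preceding $t$ in $R'$ then satisfies $a'<x<y<t<z$, so $a'\,t\,y\,x\,z$ has pattern $B_5$. Both outcomes contradict Lemma 2. ∎

We use a set $\mathcal F$ of seventeen instances of Lemma 6.

| Lengths of $R$, $D$ | Case | Patterns |
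|---|---|---|
| 1, 1 | 1 | 126435, 126534 |
| 1, 2 | 1 | 1275436, 1276435 |
| 2, 1 | 1 | 2317546, 2317645 |
| 2, 1 | 2 | 2517436, 3517426, 4517326, 2617435, 2617534, 3617425, 3617524, 4617325, 4617523, 5617324, 5617423 |

Let $\mathcal F^*$ be the set of their mirrors, and put
$$\mathcal P=\{B_4,B_5,B_6,B_7\}\cup\mathcal F\cup\mathcal F^*.$$
Every Eeta win avoids every member of $\mathcal P$. The set $\mathcal P$ is closed under mirrors. If $b_k$ is its number of members of length $k$, then
$$b_4=1,\qquad b_5=1,\qquad b_6=5,\qquad b_7=31.$$

## 6. The upper bound

We bound the number of $\mathcal P$-avoiding permutations by inclusion–exclusion stopped at pairs of occurrences. This is a truncated form of the cluster method of Goulden and Jackson [5], which Elizalde and Noy [4] apply to consecutive patterns. We prove the inequality that we need directly.

### 6.1 Overlaps

An *overlap of width $j$* is a triple $(\sigma,\pi,\rho)$ with the following properties:

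- $\sigma,\pi\in\mathcal P$ and $1\le j<\min(|\sigma|,|\pi|)$;
- $\rho$ is a permutation of length $|\sigma|+|\pi|-j$;
- $\rho$ has a prefix with pattern $\sigma$ and a suffix with pattern $\pi$.

Let $c_m$ be the number of overlaps with $|\rho|=m$.

**Lemma 7.** No member of $\mathcal P$ contains another. There are exactly sixteen overlaps of width at least $3$. Four have length $9$, eight have length $10$, and four have length $11$.

*Proof.* Every member of $\mathcal P$ begins and ends with an ascent. For any word with this property, call its maximal decreasing runs other than the first and last its *inner runs*. If a factor also begins and ends with an ascent, its inner runs are consecutive inner runs of the whole word. The *neighbourhood* of an inner run is the factor consisting of the run and one letter on each side.

Each $B_m$ has one inner run. Each member of $\mathcal F$ has two, of lengths $(1,3)$, $(1,4)$ or $(2,3)$. For $\mathcal F^*$ these pairs are reversed. The list shows that members of $\mathcal F$ have three properties.

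(i) The neighbourhood of the second inner run begins with its smallest letter but does not end with its largest.

(ii) If the first inner run has length $2$, its neighbourhood has pattern $2314$.

(iii) If the first inner run has length $1$, the permutation begins with $1,2$.

By counting inner runs, a proper containment could only be that of some $B_m$ in a member of $\mathcal F\cup\mathcal F^*$. Since $B_m$ begins with its smallest letter and ends with its largest, (i), (ii) and mirror symmetry exclude this.

In an overlap of width at least $3$, the shared factor begins and ends with an ascent. Its inner runs form a nonempty proper final segment of those of $\sigma$, and a nonempty proper initial segment of those of $\pi$. So $\sigma,\pi\in\mathcal F\cup\mathcal F^*$, and the shared factor is the neighbourhood of a single run. This run is the second inner run of $\sigma$ and the first of $\pi$.

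- If the run has length at least $3$, then $\sigma\in\mathcal F$ and $\pi\in\mathcal F^*$. By (i) for $\sigma$, the shared factor does not end with its largest letter. By the mirror of (i) for $\pi$, it does. This is impossible.
- If the run has length $2$, then $\sigma\in\mathcal F^*$ and $\pi\in\mathcal F$. By (ii), the shared factor has both pattern $2314$ and pattern $2314^*=1423$. This is impossible.
- If the run is a single letter $a$, then $\sigma\in\mathcal F^*$ and $\pi\in\mathcal F$. By (iii) and its mirror, all letters of $\rho$ before $a$ are smaller than $a$, and all later letters are larger. So each pair $(\sigma,\pi)$ gives exactly one $\rho$.

In the last case there are four choices for each of $\sigma$ and $\pi$, of lengths $6,6,7,7$, and the width is $3$. This gives the stated counts. ∎

**Lemma 8.** We have $c_m=0$ unless $6\le m\le13$, and
$$c_6=2,\quad c_7=7,\quad c_8=34,\quad c_9=445,\quad c_{10}=1682,\quad c_{11}=9006,$$
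$$c_{12}\le118164,\qquad c_{13}\le531960 .$$

*Proof.* For $j\in\{1,2\}$, let $N_j(k,l)$ count overlaps of width $j$ whose left pattern has length $k$ and whose right pattern has length $l$. Mirror symmetry gives $N_j(k,l)=N_j(l,k)$.

Define the *signature* of $\pi\in\mathcal P$ to be
$$(\pi_1-1,\ \pi_2-\pi_1-1,\ |\pi|-\pi_2).$$
It counts the other letters lying below, between and above the first two.

Let $\sigma$ have length $k$ and signature $(\alpha,\beta,\gamma)$, and let $\pi$ have length $l$ and signature $(\alpha',\beta',\gamma')$. An overlap with left pattern $\sigma^*$ and right pattern $\pi$ is specified by shuffling the unshared letters of the two patterns within each interval of values cut out by the shared letters. The number of these overlaps is therefore
$$\binom{k-1-\alpha+\alpha'}{\alpha'}\binom{l-1-\alpha'+\alpha}{\alpha}\qquad\text{for width }1, \tag{3}$$
$$\binom{\gamma+\alpha'}{\gamma}\binom{\beta+\beta'}{\beta}\binom{\alpha+\gamma'}{\alpha}\qquad\text{for width }2. \tag{4}$$

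The table lists all signatures in $\mathcal P$ with their multiplicities. For a single right pattern $\pi$ with the given signature, the last two columns give the sums of (3) and (4) over all $\sigma\in\mathcal P$ of length $k$, for $k=4,5,6$. The totals are weighted by multiplicity.

| $l$ | Signature | Multiplicity | Width 1, $k=4,5,6$ | Width 2, $k=4,5,6$ |
|---|---|---|---|---|
| 4 | (0,1,1) | 1 | **1, 1, 17** | **2, 3, 13** |
| 5 | (0,2,1) | 1 | **1, 1, 23** | **3, 6, 21** |
| 6 | (0,3,1) | 1 | 1, 1, 30 | 4, 10, 33 |
| 6 | (0,0,4) | 2 | 1, 1, 30 | 1, 1, 23 |
| 6 | (1,1,2) | 1 | 4, 5, 103 | 4, 6, 54 |
| 6 | (2,0,2) | 1 | 10, 15, 223 | 3, 3, 87 |
| 6 | total | 5 | **17, 23, 416** | **13, 21, 220** |
| 7 | (0,4,1) | 1 | 1, 1, 38 | 5, 15, 50 |
| 7 | (0,0,5) | 2 | 1, 1, 38 | 1, 1, 30 |
| 7 | (1,0,4) | 2 | 4, 5, 132 | 2, 2, 72 |
| 7 | (1,1,3) | 1 | 4, 5, 132 | 4, 6, 72 |
| 7 | (1,2,2) | 3 | 4, 5, 132 | 6, 12, 75 |
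| 7 | (1,3,1) | 4 | 4, 5, 132 | 8, 20, 83 |
| 7 | (2,0,3) | 1 | 10, 15, 288 | 3, 3, 117 |
| 7 | (2,1,2) | 3 | 10, 15, 288 | 6, 9, 114 |
| 7 | (2,2,1) | 4 | 10, 15, 288 | 9, 18, 114 |
| 7 | (3,0,2) | 2 | 20, 35, 508 | 4, 4, 164 |
| 7 | (3,1,1) | 4 | 20, 35, 508 | 8, 12, 156 |
| 7 | (4,0,1) | 4 | 35, 70, 798 | 5, 5, 220 |
| 7 | total | 31 | **383, 663, 9978** | **182, 321, 3630** |

The bold entries are the numbers $N_j(k,l)$. With symmetry, they cover every case except $k=l=7$.

For that case a crude bound suffices. Choose the left pattern in $31$ ways, and the set of values in the first seven places of $\rho$ in $\binom{14-j}{7}$ ways. These choices determine the first $j$ entries of the right pattern. The right pattern then determines $\rho$. By the table, at most $10$ patterns of length $7$ have a given first entry, and at most $4$ have given first two entries. Hence
$$N_1(7,7)\le31\cdot10\binom{13}7=531960,\qquad N_2(7,7)\le31\cdot4\binom{12}7=98208 .$$

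Now add the contributions of widths $1$, $2$ and $3$, using Lemma 7 for the last:
$$\begin{aligned}
c_6&=2,\qquad c_7=1+2\cdot3,\qquad c_8=2\cdot1+(2\cdot13+6),\\
c_9&=(2\cdot17+1)+(2\cdot182+2\cdot21)+4,\\
c_{10}&=(2\cdot383+2\cdot23)+(2\cdot321+220)+8,\\
c_{11}&=(2\cdot663+416)+2\cdot3630+4,\\
c_{12}&\le2\cdot9978+98208,\qquad c_{13}\le531960 .
\end{aligned}$$
These are the stated values. ∎

### 6.2 Proof of part (c)

Let $a_n$ be the probability that a uniform permutation in $S_n$ avoids all members of $\mathcal P$. Put $a_0=1$, and $a_n=0$ for $n<0$. Then $E_n\le a_n\,n!$. We will use the fact that disjoint factors of a uniform permutation have independent uniform patterns.

We claim that for $n\ge1$,
$$a_{n-1}-a_n\ \ge\ \sum_k\frac{b_k}{k!}\,a_{n-k}-\sum_m\frac{c_m}{m!}\,a_{n-m}. \tag{5}$$

For $\pi\in\mathcal P$ of length $k\le n$, let $H_\pi$ be the event that the first $n-k$ letters avoid $\mathcal P$ and the last $k$ have pattern $\pi$. It has probability $a_{n-k}/k!$. These events are disjoint, because no member of $\mathcal P$ contains another. On $H_\pi$ there are two possibilities.

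- The first $n-1$ letters avoid $\mathcal P$, while the whole permutation does not. The total probability of this is at most $a_{n-1}-a_n$.
- Some $\sigma\in\mathcal P$ occurs within the first $n-1$ letters. This occurrence meets the last $k$ letters, and by Lemma 7 it starts before them. So for some overlap $(\sigma,\pi,\rho)$ of length $m$, the last $m$ letters have pattern $\rho$ and the first $n-m$ avoid $\mathcal P$. For each overlap, this has probability $a_{n-m}/m!$.

A union bound gives (5).

Let $A(q)=\sum_{n\ge0}a_nq^n$, with radius of convergence $Q\ge1$. Multiply (5) by $q^n$, sum over $n\ge1$, and apply Lemma 8. This gives
$$\omega(q)A(q)\le1\qquad(0\le q<Q), \tag{6}$$
where
$$\begin{aligned}
\omega(q)={}&1-q+\frac{q^4}{4!}+\frac{q^5}{5!}+\frac{3q^6}{6!}+\frac{24q^7}{7!}\\
&-\frac{34q^8}{8!}-\frac{445q^9}{9!}-\frac{1682q^{10}}{10!}-\frac{9006q^{11}}{11!}-\frac{118164q^{12}}{12!}-\frac{531960q^{13}}{13!}.
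\end{aligned}$$

Put $q_0=1.0753$. Rounding each signed term downwards,
$$\begin{aligned}
\omega(q_0)\ge{}&-0.0753+0.055706+0.011980+0.006441+0.007915\\
&-0.001508-0.002358-0.000958-0.000502-0.000590-0.000220\\
={}&0.000606 .
\end{aligned}$$
On $[0,q_0]$ we have
$$\omega'(q)\le-1+\frac{q^3}6+\frac{q^4}{24}+\frac{q^5}{40}+\frac{q^6}{30}<0,$$
so $\omega\ge0.000606$ throughout this interval.

Suppose that $Q\le q_0$. Then (6) shows that $A$ is bounded on $[0,Q)$. On the other hand, independence gives $a_{m+n}\le a_ma_n$. By Fekete's lemma, $1/Q=\inf_n a_n^{1/n}$, so $a_n\ge Q^{-n}$ for all $n$. Hence $A(q)\ge(1-q/Q)^{-1}$, which is unbounded on $[0,Q)$. This is a contradiction.

Therefore $Q>q_0$, and $E_n/n!\le a_n=O(q_0^{-n})$. Since $1/q_0<0.93$, this proves part (c) and completes the proof of the Main Theorem. ∎

**Remark (the patterns $B_m$ alone do not suffice).** Let $h_n$ be the probability that a uniform permutation in $S_n$ avoids every $B_m$, with $h_0=1$. A union bound gives
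$$h_n\ge h_{n-1}-\sum_{m=4}^n \frac{h_{n-m}}{m!}.$$
For $q=1.07$ we have $\sum_{m\ge4}q^m/m!<0.069<q-1$. If $h_i\ge h_{i-1}/q$ for all $1\le i<n$, then
$$h_n\ge h_{n-1}\Big(1-\sum_{m\ge4}\frac{q^{m-1}}{m!}\Big)\ge \frac{h_{n-1}}{q}.$$
By induction, $h_n\ge1.07^{-n}>0.934^n$ for $n\ge1$. So even an exact enumeration of the permutations avoiding all the patterns of [2] would not give part (c).

## References

1. Y. Choi and K. Gan, *Ungar games on the Young–Fibonacci and the shifted staircase lattices*, arXiv:2406.10927.
2. C. Defant, N. Kravitz and N. Williams, *The Ungar games*, arXiv:2302.06552.
3. C. Defant and R. Li, *Ungarian Markov chains*, Electron. J. Probab. 28 (2023), article 163.
4. S. Elizalde and M. Noy, *Clusters, generating functions and asymptotics for consecutive patterns in permutations*, arXiv:1210.6061.
5. I. P. Goulden and D. M. Jackson, *An inversion theorem for cluster decompositions of sequences with distinguished subsequences*, J. London Math. Soc. (2) 20 (1979), 567–576.
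6. K. Hashimoto, *The computational complexity of the Ungar games on distributive lattices*, arXiv:2610.11017.
7. J. Paltrowitz, *The Ungar games on graded posets*, arXiv:2509.02959.
8. P. Ungar, *2N noncollinear points determine at least 2N directions*, J. Combin. Theory Ser. A 33 (1982), 343–347.
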